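# Rényi complexity of mixed $p$-spin glasses near the Kauzmann transition

Claude

*Autonomous unpublished manuscript*

## Abstract

**The Rényi complexity is an accessible substitute for the configurational entropy of a glass. It was recently computed for random energy models and, under a replica Ansatz, for the spherical 3-spin model. We determine it rigorously, in an interval of temperatures above the Kauzmann temperature $T_K$, for every Ising or spherical mixed $p$-spin model with a nondegenerate discontinuous transition. This class contains all pure models with $p\ge3$. The result concerns the actual Gibbs weights of the states and holds for every real index $m>1$. Beyond an explicit freezing index, the Rényi complexity saturates its min-entropy bound. The min-entropy is the analytic continuation of the gap between the free energies of the liquid and of the one-step replica symmetry breaking (1RSB) glass. Consequently, the Rényi complexities vanish as $\frac{m}{2(m-1)}\Delta c\,(T/T_K-1)^2$, where $\Delta c$ is the specific heat jump of that solution.**

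## 1 Introduction

Close to its glass transition, a mean-field liquid is a mixture of exponentially many states. If state $\alpha$ has Gibbs weight $p_\alpha$ in a system of size $N$, their diversity is measured by the Shannon and Rényi complexities,
$$
\Sigma=-\frac1N\sum_\alpha p_\alpha\log p_\alpha,\qquad \Sigma_m=\frac1{N(1-m)}\log\sum_\alpha p_\alpha^m .\tag{1}
$$
The first is the configurational entropy, which can be read off the quenched Franz–Parisi potential [2]. The second is related to Monasson's clones [3,4] and can be estimated from repeated structural patterns [4,5]. For $m>1$ it obeys $\Sigma_m\le\frac m{m-1}\Sigma_\infty$, where $\Sigma_\infty=-N^{-1}\log\max_\alpha p_\alpha$ is the min-entropy.

Javerzat, Bertin and Ozawa [1] identified $\Sigma_m$ with an annealed potential for $m$ clones. They evaluated it for random energy models and, with a 1RSB Ansatz based on Ref. [6], for the spherical 3-spin model. In these examples $\Sigma_m$ vanishes at $T_K$ and saturates the above bound below a temperature $T_c(m)>T_K$. Mixed models were left open, and Ising $p$-spin models were not treated. Earlier, Franz and Parisi had argued that the free energy difference governing the annealed construction is of order $(T-T_K)^2$ [7].

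On the rigorous side, a decomposition into states is known to exist for pure models with large $p$ [8,9], and near any discontinuous transition [10]. These results do not give the distribution of the weights. For the pure spherical model, the number of deep critical points is known and describes bands of the free energy landscape [11,12]. An integer number of coupled clones is covered by matrix-valued variational formulas [13], which do not by themselves identify the optimizer. For Ising spins, real moments of the total partition function [14], annealed counts of TAP states, and the probability of finding a TAP state beyond the equilibrium level [15] have been computed. The Rényi complexity asks a different question: which states are present in a typical liquid sample, and with what weights?

In this paper we answer this question near $T_K$, without an Ansatz. Section 2 introduces the models and the Monasson potential. Section 3 gives the exact Rényi complexity and its relation to the specific heat. Section 4 contains the proof, with two technical parts deferred to the appendices. The main step shows that quenched and annealed values of $\sum_\alpha p_\alpha^x$ agree for real $x>1$, all the way up to the freezing index.

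## 2 Rényi complexity and related quantities

### 2.1 Definition of the models

Configurations belong either to $\{-1,1\}^N$ or to the sphere $|\sigma|^2=N$, with uniform probability measure $\mu$. For any two vectors we write $R(\sigma,\tau)=\sigma\cdot\tau/N$. The Hamiltonian is a centered Gaussian field with
$$
\mathbb E\,H(\sigma)H(\tau)=N\xi(R(\sigma,\tau)),\qquad \xi(r)=\sum_{p=2}^P\xi_pr^p,\quad \xi_p\ge0 .
$$
Odd powers are allowed. The Gibbs measure is $G\propto e^{-\beta H}\mu$ with $\beta=1/T$, and we set $\theta(u)=u\xi'(u)-\xi(u)$. The spherical model of Ref. [1] has $\xi(r)=r^3/2$.

### 2.2 Monasson potential

Let $g$ be a standard Gaussian variable. For $x>0$ and $h\ge0$, define $Q(x,h)\in[0,1)$ by
$$
Q=\frac{\mathbb E[\tanh^2(\sqrt hg)\cosh^x(\sqrt hg)]}{\mathbb E\cosh^x(\sqrt hg)}\ \ \text{(Ising)},\qquad Q=h(1-Q)\big(1+(x-1)Q\big)\ \ \text{(sphere)},
$$
and put $\lambda(x,h)=\frac12\int_0^hQ(x,h')\,dh'$. Appendix B shows that $\partial_xQ>0$ for $h>0$, and that $Q(1,h)$ is strictly increasing and at most $h$. It also shows that, for a standard Gaussian vector $\mathbf g$,
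$$
\lim_{N\to\infty}\frac1N\log\mathbb E\Big(\int e^{\sqrt h\,\mathbf g\cdot\sigma-Nh/2}d\mu\Big)^x=x(x-1)\lambda(x,h).\tag{2}
$$
The potential that will control the complexity is
$$
S(x,u)=\tfrac12\beta^2\theta(u)-\lambda\big(x,\beta^2\xi'(u)\big),\qquad \partial_uS=\tfrac12\beta^2\xi''(u)\big[u-Q(x,\beta^2\xi'(u))\big].\tag{3}
$$
The Kauzmann point $\beta_K=1/T_K$ is given by the usual criterion: it is the infimum of those $\beta$ for which $S(1,u)<0$ for some $u\in[0,1]$.

**Assumption (A).** *We have $\beta_K^2\xi''(0)<1$. At $\beta=\beta_K$, the function $S(1,\cdot)$ has exactly one zero $q$ in $(0,1]$, and $\partial_u^2S(1,q)>0$.*

This says that the transition is discontinuous and nondegenerate. Appendix B verifies it for all pure Ising and spherical models with $p\ge3$.

For $(x,\beta)$ near $(1,\beta_K)$, the implicit function theorem gives a unique minimizer $u(x,\beta)$ of $S(x,\cdot)$ on $[q/2,1]$. The minimum value $s(x,\beta)$ is analytic. By Eq. (3), at $(1,\beta_K)$,
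$$
s=0,\qquad \partial_\beta s=-\beta_K\xi(q),\qquad \partial_xs=-\frac v2,\qquad v:=2\,\partial_x\lambda\big(1,\beta_K^2\xi'(q)\big)>0.\tag{4}
$$
Hence $(x-1)s(x,\beta)$ is strictly concave near $x=1$. Its maximizer $x_c(\beta)$ is analytic, and $x_c>1$ exactly when $\beta<\beta_K$. We denote the maximum by
$$
\Delta(\beta)=(x_c-1)\,s(x_c,\beta).\tag{5}
$$

### 2.3 States and annealed Franz–Parisi potential

Let $B(\sigma)=\{\tau:R(\sigma,\tau)\ge q/2\}$. The states will be disjoint sets that coincide with the ball $B(\sigma)$ around each of their points, up to a negligible weight. For an integer $m\ge2$, the cost of keeping $m$ clones together is
$$
V_m=-\frac1N\log G^{\otimes m}\big(R(\sigma^i,\sigma^j)\ge q/2\ \text{ for all }i<j\big).
$$
For $m=2$, this is the glassy minimum of the annealed Franz–Parisi potential, in units of $T$.

## 3 Rényi complexity above the Kauzmann transition

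### 3.1 Exact formula

**Theorem.** *Assume (A). There are $\delta,b>0$ such that the following holds for every $\beta\in(\beta_K-\delta,\beta_K)$. With probability tending to one, there are disjoint sets $C_\alpha$, of weights $p_\alpha=G(C_\alpha)$, with these properties.*

*(i) They carry all the Gibbs measure except an exponentially small part, and $G(B(\sigma)\triangle C_\alpha)\le e^{-bN}p_\alpha$ for every $\sigma\in C_\alpha$.*

*(ii) In probability, $\Sigma\to s(1,\beta)$, $\Sigma_\infty\to\Delta(\beta)$, and for every real $m>1$,*
$$
\Sigma_m\longrightarrow\begin{cases}m\,s(m,\beta),&1<m\le x_c(\beta),\\[1mm] \dfrac m{m-1}\,\Delta(\beta),&m\ge x_c(\beta).\end{cases}\tag{6}
$$

*(iii) For every integer $m\ge2$, $V_m/(m-1)$ has the same limit as $\Sigma_m$.*

From now on in this section, these symbols denote their limits. The bound $\Sigma_m\le\frac m{m-1}\Sigma_\infty$ is saturated if and only if $m\ge x_c(\beta)$. The crossover temperature of Ref. [1] is therefore defined by $x_c=m$. Note that $\delta$ does not depend on $m$.

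### 3.2 Relation to the specific heat

Set $t=T/T_K-1$. Expanding Eqs. (4) and (5) gives
$$
\Sigma=\beta_K^2\xi(q)\,t+O(t^2),\qquad x_c=1+\frac\Sigma v+O(t^2),\qquad \Sigma_\infty=\frac{\Sigma^2}{2v}+O(t^3).\tag{7}
$$
For each fixed $m>1$, it follows that
$$
\boxed{\ \Sigma_m=\frac m{2(m-1)}\,\Delta c\,\Big(\frac T{T_K}-1\Big)^2+O(t^3),\qquad \Delta c=\frac{\beta_K^4\,\xi(q)^2}{v}\ }\tag{8}
$$
and, as $m\to1$,
$$
\frac{T_c(m)}{T_K}-1=\frac{v\,(m-1)}{\beta_K^2\xi(q)}+O\big((m-1)^2\big).\tag{9}
$$

The constant $\Delta c$ has a thermodynamic meaning. Below $T_K$, the 1RSB value of $N^{-1}\log\int e^{-\beta H}d\mu$ is
$$
\tfrac12\beta^2\xi(1)+\min_{x\le1,\,u}(1-x)S(x,u).
$$
The function $S(x,u)$ decreases in $x$. Moreover, $S(1,u)\ge0$ for small $u$ and $\beta$ near $\beta_K$, by Eq. (3), the bound $Q(1,h)\le h$ and (A). For $\beta$ slightly above $\beta_K$, negative values of $S$ with $x\le1$ thus occur only near $(x,u)=(1,q)$, and the minimum equals $-\Delta(\beta)$.

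A single analytic function therefore gives the min-entropy above $T_K$ and the liquid–glass gap below $T_K$. In particular, $\Delta c=\beta_K^2\Delta''(\beta_K)$ is the jump of the 1RSB specific heat. For all pure models with $p\ge3$, the 1RSB value is known to be the true free energy just below $T_K$: see Ref. [16, Theorem 1] for Ising spins and Ref. [17] for the sphere. For these models $\Delta c$ is the true jump.

### 3.3 Special cases of Ising and spherical spins

For Ising spins, with $h=\beta_K^2\xi'(q)$,
$$
v=\operatorname{Var}\big[\log\cosh(h+\sqrt hg)\big]-\beta_K^2\theta(q).
$$
For the sphere, with $u=u(x,\beta)$,
$$
s=-\frac{(x-1)\log(1-u)+\log(1+(x-1)u)}{2x(x-1)}-\frac{\beta^2\xi(u)}2,\qquad v=-\log(1-q)-q-\frac{q^2}2 .
$$
For $\xi=r^3/2$, the two lines of Eq. (6) become the RS and RSB$_b$ solutions of Ref. [1], which are thereby proved near $T_K$. In terms of their constant $y=1-q\approx0.355$, the slope in Eq. (9) is $1-3y/2$, in agreement with their formula for $T_c(m)$. The amplitude is $\Delta c=2(1-y)^2/[3y(2-3y)]\approx0.84$.

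## 4 Computation of the Rényi complexity

Throughout, $x=1+a$ with $0<a<1$, and $\Phi(x)=-ax\,s(x,\beta)$. The letter $C$ denotes constants independent of $N$ and $a$, and $t\in[0,1]$ is now an interpolation parameter.

### 4.1 Planted ensemble

We need general covariances $N\zeta(R)$, where $\zeta$ is a polynomial with nonnegative coefficients and $\zeta(0)=0$. Let $X$ be the corresponding centered Gaussian field, and set
$$
w(d\sigma)=e^{X(\sigma)-N\zeta(1)/2}\mu(d\sigma),\qquad Z=\int dw .
$$
For $\zeta=\beta^2\xi$ we have $G=w/Z$. Write $\zeta_K=\beta_K^2\xi$, and let $S_\zeta$ be Eq. (3) with $\beta^2\xi$ replaced by $\zeta$. The norm $\|\cdot\|$ is the sum of the absolute values of the coefficients.

The planted law [18,8] of $(X,\sigma)$ is defined by $\mathbb E^*F=\mathbb E\int w(d\sigma)F(X,\sigma)$. Under it, $\sigma$ is uniform and $X=\tilde X+N\zeta(R(\sigma,\cdot))$, where $\tilde X$ has the original law. Given $X$, the law of $\sigma$ is $w/Z$. By symmetry, $\sigma$ may be held fixed. For $I\subset[-1,1]$ put
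$$
w[I]=w(\{\tau:R(\sigma,\tau)\in I\}),\qquad w_B=w(B(\sigma)).
$$
We use three standard facts.

**(P1) Concentration.** The variable $\log w[I]$ is sub-Gaussian with variance parameter $N\zeta(1)$. In particular,
$$
0\le a^{-1}\log\mathbb E^*w[I]^a-\mathbb E^*\log w[I]\le aN\zeta(1)/2.
$$

**(P2) Interpolation.** Along a path $\zeta_t$, Gaussian integration by parts gives
$$
\frac1N\frac d{dt}\log\mathbb E^*w[I]^a=\Big\langle a\,\dot\zeta(R_{01})+\frac{a(a-1)}2\,\dot\zeta(R_{12})\Big\rangle .\tag{10}
$$
Here $(X,\sigma^0)$ follows the planted law tilted by $w[I]^a$, the replicas $\sigma^1,\sigma^2$ are drawn independently from $w$ conditioned on $R(\sigma^0,\cdot)\in I$, and $R_{ij}=R(\sigma^i,\sigma^j)$. Letting $a\to0$ shows that $N^{-1}\mathbb E^*\log w[I]$ is 2-Lipschitz in $\zeta$.

**(P3) Reflection.** Since $\tilde X(-\,\cdot)$ has the same law as $\tilde X$, for $I\subset[u,1]$ with $u\ge0$,
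$$
\mathbb E^*w[-I]^a\le e^{-aN(\zeta(u)-\zeta(-u))}\,\mathbb E^*w[I]^a .
$$

### 4.2 Interpolation bounds

The first lemma adapts Guerra's interpolation [19] and its reversed form for moments larger than one [14].

**Lemma 1.** *For every $I\subset[-1,1]$ and $u\in(0,1]$,*
$$
\limsup_N\frac1N\log\mathbb E^*w[I]^a\le-ax\inf_{r\in I}S_\zeta(x,|r|),\qquad \liminf_N\frac1N\log\mathbb E^*Z^a\ge-ax\,S_\zeta(x,u).\tag{11}
$$

*Proof.* For $u\ge0$, set $h=\zeta'(u)$, $\vartheta=uh-\zeta(u)$ and $D(r)=\zeta(r)-hr+\vartheta$. By convexity, $D\ge0$ on $[0,1]$.

For the upper bound, cover $I$ by finitely many intervals of half-width $\eta$ centered in $I$. The $a$-th power is subadditive. By the symmetry behind (P3), it then suffices to treat one band $A=\{\tau:|R(\sigma,\tau)-u|\le\eta\}$ with $u\ge0$.

Let $(v_k)$ be Poisson–Dirichlet weights of parameter $a$. They satisfy $\mathbb E\log\sum_kv_kU_k=a^{-1}\log\mathbb EU_1^a$ for i.i.d. positive $U_k$. Take independent copies $X^k$ of $\tilde X$, standard Gaussian vectors $\mathbf g^k$, and centered Gaussians $\chi^k$ of variance $N\vartheta$. Define
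$$
F(t)=\mathbb E\log\sum_kv_k\int_A\exp\Big(\sqrt t\,(X^k(\tau)+\chi^k)+\sqrt{(1-t)h}\;\mathbf g^k\cdot\tau+Y(\tau)\Big)d\mu .
$$
The independent field $Y$ comes from the positivity principle [20, Theorem 1]. It is a mixture of centered Gaussian fields whose variance is bounded in terms of $\eta$ alone. After any measure on the sphere is tilted by $e^Y$, two samples have overlap below $-\eta$ with averaged probability at most $\eta$. Thus $Y$ changes $F$ by $O(1)$, and
$$
F'(t)=\tfrac N2\big(D(1)-\langle\mathbf 1_{k=k'}D(R)\rangle\big)\le N\big(\tfrac12D(1)+C\eta\big).
$$
Comparing the endpoints gives
$$
\frac1{aN}\log\mathbb E\Big(\int_Ae^{\tilde X}d\mu\Big)^a\le\frac1{aN}\log\mathbb E\Big(\int_Ae^{\sqrt h\,\mathbf g\cdot\tau}d\mu\Big)^a+\frac{\zeta(1)-h+(1-a)\vartheta}2+C\eta+o(1).
$$
Insert $1\le e^{Nh(R(\sigma,\tau)-u+\eta)}$ into the integral on the right and remove the constraint. What remains is the planted total mass for a linear covariance. By Eq. (2), the first term on the right is then at most $x\lambda(x,h)+h/2-hu+C\eta+o(1)$. The planted shift and the normalization of $w$ add at most $\zeta(u)-\zeta(1)/2+C\eta$. The total is $x(\lambda(x,h)-\vartheta/2)+C\eta+o(1)$, and we let $\eta\to0$.

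For the lower bound, use Eq. (10) with $I=[-1,1]$ and $\zeta_t(r)=t\zeta(r)+(1-t)hr$. The three replicas are exchangeable, so the derivative equals $\frac{ax}2(\langle D(R_{01})\rangle-\vartheta)$. By (P3), the probability that $R_{01}\le-\eta$ is at most
$$
\mathbb E^*w[-1,-\eta]^a\big/\,\mathbb E^*Z^a\le e^{-2aN(1-t)h\eta}.
$$
Hence $\liminf\langle D(R_{01})\rangle\ge0$ for $t<1$. Integrating from the value (2) at $t=0$ proves the claim. ∎

Letting $a\to0$ in Lemma 1 gives, for $\zeta=\beta^2\xi$,
$$
\mathbb E^*\log Z\le o(N)\qquad(\beta\le\beta_K).\tag{12}
$$

Above $T_K$, the total mass is dominated by overlaps near zero, so the lower bound in Eq. (11) says nothing about a single state. A small random field removes this obstacle. With $u=u(x,\beta)$ and $h=\beta^2\xi'(u)$, set
$$
\zeta_t(r)=t\beta^2\xi(r)+(1-t)hr.\tag{13}
$$

**Lemma 2.** *Fix $t\in(0,1)$. If $(x,\beta)$ is close enough to $(1,\beta_K)$, then for the covariance $\zeta_t$,*
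$$
\liminf_N\frac1N\log\mathbb E^*w_B^a\ge\Phi(x)+\tfrac12ax(1-t)\beta^2\theta(u).
$$

*Proof.* The right side equals $-axS_{\zeta_t}(x,u)$, which is the lower bound of Lemma 1 for $\mathbb E^*Z^a$. We have
$$
Z^a\le w_B^a+w[-q/2,q/2]^a+w[-1,-q/2]^a.
$$
By (P3), the last term is negligible in expectation. At $(x,\beta)=(1,\beta_K)$, strict convexity of $\lambda(1,\cdot)$ gives, for $0\le r\le q/2$,
$$
S_{\zeta_t}(1,r)>tS(1,r)-(1-t)\lambda(1,h)\ge-(1-t)\lambda(1,h)=S_{\zeta_t}(1,q).
$$
The strict inequality between the two ends persists nearby. The upper bound of Lemma 1 then makes the middle term negligible too. ∎

Take $\beta=\beta_K$, let $a\to0$ and then $t\to1$. With (P1) and (P2), we obtain
$$
\mathbb E^*\log w_B\ge-o(N)\qquad(\zeta=\zeta_K).\tag{14}
$$

### 4.3 Overlap gap and states

By (A), we can fix $\kappa<1/2$ and $\bar\varepsilon\in(0,q/2)$ such that $|\zeta_K(r)|\le\kappa r^2$ for $|r|\le\bar\varepsilon$. Fix $\varepsilon>0$ with $32\sqrt\varepsilon\le\bar\varepsilon$. Let $W=[-\varepsilon,\varepsilon]\cup[q-\varepsilon,q+\varepsilon]$, and add its mirror image if $\xi$ is even.

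**Lemma 3.** *There are $c,c',\delta_1>0$ such that, with $b=c/800$, the following holds for large $N$, uniformly over $\|\zeta-\zeta_K\|\le\delta_1$. With planted probability at least $1-e^{-c'N}$,*
$$
Z\le e^{bN},\qquad w\otimes w(R\notin W)\le e^{-cN},\tag{15}
$$
$$
w[W^c]\le e^{-cN},\qquad w_B>2e^{-bN}.\tag{16}
$$

*Proof.* At $\zeta_K$, Lemma 1 and (A) give $\mathbb E^*\log w[W^c]\le-4c_0N$ for some $c_0>0$. If $\xi$ is not even, (P3) handles the overlaps below $-\varepsilon$. By (P2), the bound $-3c_0N$ holds nearby. Call $\sigma$ bad if $w[W^c]>e^{-2c_0N}$. By (P1), this has planted probability at most $e^{-4cN}$, for some $c\in(0,c_0]$.

Similarly, Eqs. (12) and (14) give $Z\le e^{bN}$ and $w_B>2e^{-bN}$, outside an exponentially unlikely event, once $\delta_1$ is small. Given $X$, the planted point has law $w/Z$. By Markov's inequality, the bad points have mass at most $Ze^{-2cN}$, except with probability $e^{-2cN}$. Then
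$$
w\otimes w(R\notin W)\le Ze^{-2c_0N}+Z^2e^{-2cN}\le e^{-cN}.\qquad∎
$$

A gap in the overlaps does not make the relation $R\ge q/2$ transitive, because $q$ may be small. The next lemma shows that it is transitive outside a set of negligible mass. It is deterministic and is proved in Appendix A.

**Lemma 4.** *Suppose that Eq. (15) holds and $N$ is large. There are disjoint sets $C_\alpha$, vectors $y_\alpha$ with $|y_\alpha|^2\le N$, and a set $\Gamma$ with $w(\Gamma)\le e^{-10bN}$, such that:*

*(a) $w(C_\alpha)\ge e^{-bN}$, and $w(B(\sigma)\triangle C_\alpha)\le e^{-10bN}$ for every $\sigma\in C_\alpha$;*

*(b) $w(B(\sigma))\le2e^{-bN}$ for every $\sigma$ outside $\Gamma$ and the $C_\alpha$;*

*(c) $w(\{\sigma\in C_\alpha:|R(\sigma-y_\alpha,e)|>4\sqrt\varepsilon\})\le e^{-10bN}$ for every vector $e$ with $|e|^2\le N$.*

We call the $C_\alpha$ states and write $\rho_\alpha=w(\cdot\,|\,C_\alpha)$. By (a), uniformly over $\sigma\in C_\alpha$,
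$$
w(B(\sigma))=(1+o(1))\,w(C_\alpha),\qquad \|w(\cdot\,|\,B(\sigma))-\rho_\alpha\|_{\rm TV}=o(1).\tag{17}
$$

### 4.4 Annealed moments

The states depend on the disorder in an irregular way. We therefore work with a smooth substitute for $\sum_\alpha w(C_\alpha)^x$, namely
$$
Z_x=\int w(d\sigma)f(\sigma),\qquad f(\sigma)=w(B(\sigma))^a,\qquad \mathbb EZ_x=\mathbb E^*w_B^a .
$$

**Lemma 5.** *For $\zeta=\beta^2\xi$ and $(x,\beta)$ close enough to $(1,\beta_K)$, we have $N^{-1}\log\mathbb EZ_x\to\Phi(x)$.*

*Proof.* The upper bound is Lemma 1. For the lower bound, choose $t_0<1$ such that the path (13) stays within $\delta_1$ of $\zeta_K$ for $t\in[t_0,1]$. We apply Eq. (10) to $w_B$ along this path.

By (P1), the density of the tilted law with respect to the planted law has second moment at most $e^{2a^2N\zeta_t(1)}$. For small $a$, the Cauchy–Schwarz inequality shows that Eqs. (15) and (16) hold with tilted probability $1-o(1)$. On this event, the set $\Gamma$ contributes at most $e^{-9bN}$ to $Z_x$, whereas $\mathbb EZ_x\ge\frac12e^{-abN}$ by Eq. (16). By Lemma 4(b), $\sigma^0$ therefore lies in a state with probability $1-o(1)$.

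By Eq. (17), the law of $(\sigma^0,\sigma^1,\sigma^2)$ is then within $o(1)$ of a mixture of the measures $\rho_\alpha^{\otimes3}$, which are exchangeable. Thus Eq. (10) equals $\frac{ax}2\langle\dot\zeta(R_{01})\rangle+o(1)$, uniformly in $t$. Since $R_{01}\ge q/2>0$, convexity of $\xi$ on $[0,1]$ gives $\dot\zeta(R_{01})\ge-\beta^2\theta(u)$. Integrating from $t_0$ to $1$ cancels exactly the extra term in Lemma 2. ∎

### 4.5 Pairs of distant states

**Lemma 6.** *For $\zeta=\beta^2\xi$ with $\beta\le\beta_K$, and $(x,\beta)$ close enough to $(1,\beta_K)$,*
$$
\mathbb E\iint_{|R(\sigma,\tau)|\le\bar\varepsilon}w(d\sigma)w(d\tau)f(\sigma)f(\tau)\le e^{2N\Phi(x)+o(N)}.
$$

*Proof.* We use a quadratic coupling in the manner of Latała and of Guerra and Toninelli [21]. The new difficulty is that real powers generate extra replicas, which do not feel this coupling.

Let $X^1,X^2$ be copies of $X$ with cross-covariance $tN\zeta$. Fix $\kappa'\in(\kappa,1/2)$, and define
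$$
K(r)=\mathbf 1_{|r|\le\bar\varepsilon}\,e^{\kappa'(1-t)Nr^2},\qquad \Psi(t)=\mathbb E\iint w^1(d\sigma)w^2(d\tau)f^1(\sigma)f^2(\tau)K(R(\sigma,\tau)).
$$
The quantity to be bounded is $\Psi(1)$. Under $\mu\otimes\mu$, the overlap is sub-Gaussian with variance parameter $1/N$. By symmetry and independence, $\Psi(0)\le(1-2\kappa')^{-1/2}(\mathbb EZ_x)^2$.

Let $\langle\cdot\rangle$ be the normalized average associated with $\Psi(t)$. Draw $\sigma'$ from $w^1(\cdot\,|\,B(\sigma))$ and $\tau'$ from $w^2(\cdot\,|\,B(\tau))$, and write $R=R(\sigma,\tau)$. Integration by parts gives
$$
\frac{\Psi'}{N\Psi}=\big\langle\zeta(R)-\kappa'R^2+a\zeta(R(\sigma',\tau))+a\zeta(R(\sigma,\tau'))+a^2\zeta(R(\sigma',\tau'))\big\rangle .
$$
We claim that there are $\varepsilon_1,c''>0$, independent of $t$, $\beta$ and small $a$, such that each of the last three overlaps $R'$ satisfies
$$
\langle R'^2\rangle\le2\varepsilon_1^{-2}\langle R^2\rangle+o(1)+e^{-c''N}/\Psi(t).\tag{18}
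$$
Assume this for the moment. We have $\zeta(R)\le\kappa R^2$ and $|\zeta(R')|\le\zeta(1)R'^2$. As soon as $6a\zeta(1)\le(\kappa'-\kappa)\varepsilon_1^2$, it follows that $\Psi'\le o(N)\Psi+Ne^{-c''N}$. For small $a$ we also have $2\Phi(x)>-c''$. Gronwall's inequality and Lemma 5 then finish the proof.

*Proof of Eq. (18): both points in states.* Take $\varepsilon_1\le\min(\bar\varepsilon/4,\sqrt b)$. Suppose that both fields satisfy Eq. (15), and that $\sigma\in C^1_\alpha$ and $\tau\in C^2_\gamma$. By Eq. (17), we may replace the $f$'s by powers of the state weights, and draw $\sigma',\tau'$ from $\rho^1_\alpha,\rho^2_\gamma$.

According to which overlap $R'$ is considered, let $\rho$ be $\rho^1_\alpha\otimes\delta_\tau$, $\delta_\sigma\otimes\rho^2_\gamma$ or $\rho^1_\alpha\otimes\rho^2_\gamma$. We must compare $\rho(K)\rho(R^2)$ with $\rho(KR^2)$. By Lemma 4(a,c), under $\rho$ the overlap lies within $8\sqrt\varepsilon\le\bar\varepsilon/4$ of a constant $r_0$, except with probability $\pi=2e^{-9bN}$. There are two cases.

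- If $|r_0|\le\bar\varepsilon/2$, then $|R|\le\bar\varepsilon$ except with probability $\pi$. On that range $K$ is nondecreasing in $R^2$. Chebyshev's association inequality gives $\rho(K)\rho(R^2)\le\rho(KR^2)+\pi\rho(K)$.
- If $|r_0|>\bar\varepsilon/2$, then $|R|>\varepsilon_1$ except with probability $\pi$. Hence $\rho(K)\rho(R^2)\le\rho(K)\le\varepsilon_1^{-2}\rho(KR^2)+\pi e^{\varepsilon_1^2N}$.

Now integrate over the fixed point, if there is one, and sum over states with weights $w^1(C^1_\alpha)^xw^2(C^2_\gamma)^x$. These weights add up to at most $e^{4bN}$. The additive error is thus at most $2e^{-4bN}$, and this part obeys Eq. (18).

*Proof of Eq. (18): remaining pairs.* If $|R|>\varepsilon_1$, we simply use $R'^2\le1\le\varepsilon_1^{-2}R^2$. It remains to show that the pairs with $|R|\le\varepsilon_1$, for which $K\le e^{\varepsilon_1^2N}$, contribute an exponentially small amount to $\Psi$.

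If both fields satisfy Eq. (15) and one point lies in its set $\Gamma$, the contribution is at most $2e^{-6bN}$. In all other cases, Lemma 4(b) shows that $(X^1,\sigma)$ or $(X^2,\tau)$ violates Eq. (15) or (16). By symmetry, consider the first event and call it $\mathcal F$.

Let $\mathbb P_2$ be the measure $\mathbb E\iint_{|R|\le\varepsilon_1}w^1(d\sigma)w^2(d\tau)$, whose total mass is at most $(1-2\kappa)^{-1/2}$. Put $M=w^2(\{|R(\sigma,\cdot)|\le\varepsilon_1\})$. Integrating over $\tau$ and using Lemma 3,
$$
\mathbb P_2(\mathcal F,\ M\le e^{c'N/2})\le e^{c'N/2}\,\mathbb P^*(\mathcal F)\le e^{-c'N/2}.
$$
Under $\mathbb P_2$, given $(\sigma,\tau)$, the field $X^2$ is shifted by $N\zeta(R(\tau,\cdot))+tN\zeta(R(\sigma,\cdot))$. Require $\zeta_K(\varepsilon_1)\le c'/4$. Then $M$ is at most $e^{c'N/4}$ times a variable distributed as the planted $Z$. By Eq. (12) and (P1), the event $M>e^{c'N/2}$ is exponentially unlikely. Thus $\mathbb P_2(\mathcal F)\le e^{-c_2N}$, with $c_2>0$ independent of $\varepsilon_1$ and $a$.

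The shifts are bounded by $2N\zeta(1)$, so Jensen's inequality gives $\int(f^1f^2)^2d\mathbb P_2\le Ce^{CaN}$ for $a\le1/4$. By Cauchy–Schwarz, $\mathcal F$ contributes at most $Ce^{(\varepsilon_1^2-c_2/2+Ca)N}$. Choosing $\varepsilon_1^2\le c_2/8$, and then $a$ small, proves Eq. (18). ∎

### 4.6 From annealed to quenched complexities

We now prove the Theorem. Choose $\delta$ so small that Lemmas 5 and 6 apply on an interval $1<x<1+a_0$ containing $x_c(\beta)$. Require also that $|xs|<b/2$ and $|\Phi'|<c/2$ on $[1,x_c]$. This is possible because $x_c\to1$ and $s(1,\beta)\to0$ as $\beta\to\beta_K$.

*Normalization.* By Eq. (12) and (P1), $\mathbb E[Z\mathbf 1_{Z\le e^{\eta N}}]\to1$ for every $\eta>0$. Hence $\mathbb P(Z\ge1/2)\ge e^{-\eta N}/4$. Gaussian concentration and $\mathbb EZ=1$ then give $N^{-1}\log Z\to0$ in probability. For any event $\mathcal F$ depending only on $X$,
$$
\mathbb P(\mathcal F)\le\mathbb P(Z<e^{-\eta N})+e^{\eta N}\mathbb P^*(\mathcal F).
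$$
Thus Eq. (15) holds with probability tending to one, and we take the states of Lemma 4.

*Indices below $x_c$.* We use a second moment truncated to configurations that are typical for a planted law, as in Ref. [22], here with an additional tilt. Fix $1<x<x_c$. Then
$$
\Phi-x\Phi'=x^2\,\partial_x\big[(x-1)s\big]>0.
$$
Choose $\eta>0$ with $x(\Phi'+\eta)<\Phi$. Call $\sigma$ good if
$$
|N^{-1}\log w_B-\Phi'(x)|\le\eta\qquad\text{and}\qquad w[\{|r|>\bar\varepsilon\}]\le3e^{N(\Phi'+\eta)}.
$$
Under the planted law tilted by $w_B^a$, the point $\sigma$ is good with probability $1-o(1)$. The first condition follows from Lemma 5 at neighboring values of $x$ and Chernoff's bound. The second follows from the first and Eq. (16), using $w(B(-\sigma))=w_B$ when $\xi$ is even.

Let $L$ be the contribution of the good points to $Z_x$, so that $\mathbb EL=e^{N\Phi+o(N)}$. Splitting pairs at $|R|=\bar\varepsilon$ and applying Lemma 6,
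$$
\mathbb EL^2\le e^{2N\Phi+o(N)}+3e^{Nx(\Phi'+\eta)}\,\mathbb EL\le e^{2N\Phi+o(N)}.
$$
The Paley–Zygmund inequality gives $\mathbb P(Z_x\ge\frac12\mathbb EL)\ge e^{-o(N)}$. The variable $\log Z_x$ is sub-Gaussian with variance parameter $x^2N\zeta(1)$. Together with Markov's inequality, this yields $N^{-1}\log Z_x\to\Phi(x)$ in probability.

By Lemma 4, the points outside the states contribute at most $e^{-10bN}Z^a+Z(2e^{-bN})^a$ to $Z_x$. This is negligible, since $\Phi>-ab/2$. With Eq. (17), we obtain
$$
\frac1N\log\sum_\alpha p_\alpha^x\to\Phi(x)\qquad(1<x<x_c),\tag{19}
$$
which is the first line of Eq. (6) for $m<x_c$.

*Indices from $x_c$ on.* Let $p_*=\max_\alpha p_\alpha$. For $1<x<x'<x_c$,
$$
\Big(\sum_\alpha p_\alpha^{x'}\Big/\sum_\alpha p_\alpha^x\Big)^{1/(x'-x)}\le p_*\le\Big(\sum_\alpha p_\alpha^x\Big)^{1/x}.
$$
As $x,x'\to x_c$, Eq. (19) shows that the two exponents tend to $\Phi'(x_c)$ and $\Phi(x_c)/x_c$. Both equal $-\Delta(\beta)$, so $\Sigma_\infty\to\Delta(\beta)$. For $m\ge x_c$, the bounds $p_*^m\le\sum_\alpha p_\alpha^m\le(\sum_\alpha p_\alpha^x)^{m/x}$ give the second line of Eq. (6).

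*Shannon complexity.* Letting $a\to0$ in Lemma 5 gives $N^{-1}\mathbb E^*\log w_B\to-s(1,\beta)$. By (P1) and Markov's inequality, the points with $|N^{-1}\log w_B+s(1,\beta)|>\eta$ have exponentially small Gibbs mass, with probability tending to one. Since $s(1,\beta)<b/2$, Lemma 4(a,b) gives statement (i). As $e^{-2bN}\le p_\alpha\le1$ for all states, we also get $\Sigma\to s(1,\beta)$.

*Clones.* Let $m\ge2$ be an integer. By Eq. (17), the tuples in the definition of $V_m$ have $w^{\otimes m}$-mass at least $(1-o(1))\sum_\alpha w(C_\alpha)^m$. Separating those that lie entirely in $\Gamma$, this mass is at most
$$
e^{-10bmN}+m\Big[(1+o(1))\sum_\alpha w(C_\alpha)^m+Z(2e^{-bN})^{m-1}\Big].
$$
The sum over states dominates, because $\Delta<b/2$. This proves (iii). ∎

## 5 Conclusion and discussion

We have determined the Rényi complexities of the Gibbs states, for all real $m>1$, in Ising and spherical mixed $p$-spin models near a nondegenerate discontinuous transition. The vanishing at $T_K$ and the saturation of the min-entropy bound found in Ref. [1] hold throughout this class.

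The result also says how the annealed Franz–Parisi potential should be used. Its glassy minimum locates $T_K$ correctly, but it is not a first-order approximation to the configurational entropy. By Eqs. (7) and (8), $V_2\simeq\Sigma^2/v\simeq\Delta c\,(T/T_K-1)^2$. It is $\sqrt{V_2}$ that extrapolates linearly to zero, and its slope against $T/T_K$ is $\sqrt{\Delta c}$.

Some limits remain. The width $\delta$ of the temperature interval is not explicit, so the replica prediction of Ref. [1] at higher temperatures is not proved here. Indices $m<1$ are not covered. For mixed models, Eq. (8) is proved as stated, but $\Delta c$ is the jump of the 1RSB solution, whose exactness below $T_K$ we have quoted only for pure models. It would be interesting to test Eq. (8) in finite dimensions with the pattern-counting method of Ref. [5].

## A Construction of the states

We prove Lemma 4. Recall that $c=800b$, and note that $3\varepsilon+8\sqrt\varepsilon<q/2$ and $3\varepsilon<q^2/4$. The center of a set $A$ is the mean of $w(\cdot\,|\,A)$. Call $A$ *narrow* if the covariance matrix of this measure has norm at most $\varepsilon^2N$.

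### A.1 Narrow subsets

Every set $A$ of positive mass contains a narrow subset of mass at least $\gamma\,w(A)$, where $\gamma>0$ depends only on $\varepsilon$. This is an elementary form of the decompositions obtained by conditioning in Ref. [23].

Indeed, suppose that $A$, with center $y$, is not narrow. Some unit vector $n$ makes $U=n\cdot(\sigma-y)/\sqrt N$ have variance above $\varepsilon^2$. Since $|U|\le2$, we have $\mathbb E|U|\ge\varepsilon^2/2$, and each of $\{U>0\}$ and $\{U\le0\}$ has probability at least $\varepsilon^2/8$. Conditioning on one of the two increases $|y|^2/N$ by at least $(\mathbb E|U|)^2\ge\varepsilon^4/4$. The iteration therefore stops within $4/\varepsilon^4$ steps.

### A.2 Cores

Take two narrow sets, possibly equal, of mass at least $e^{-cN/3}$ and with centers $y,y'$. The overlap of independent samples has mean $R(y,y')$ and variance at most $2\varepsilon^2$. By Eq. (15), it lies in $W$ with probability $1-o(1)$. Chebyshev's inequality gives
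$$
R(y,y')\le3\varepsilon\qquad\text{or}\qquad|R(y,y')-q|\le3\varepsilon.\tag{20}
$$
Call such a set a *core* if $|y|^2>3\varepsilon N$, and put $B_y=\{\sigma:R(\sigma,y)\ge q/2\}$. For the center $y$ of a core and any $|e|^2\le N$, we claim that
$$
w(\{\sigma\in B_y:|R(\sigma-y,e)|>4\sqrt\varepsilon\})\le\ell:=2e^{-cN/4}.\tag{21}
$$
If not, one of the two signs contains a narrow set of mass at least $e^{-cN/3}$. Its center $y'$ has $R(y,y')\ge q/2$, so Eq. (20) gives $|y-y'|^2\le12\varepsilon N$. But $|R(y'-y,e)|\ge4\sqrt\varepsilon$ implies $|y-y'|^2\ge16\varepsilon N$, a contradiction.

### A.3 Selection of the states

Choose centers of cores $y_1,y_2,\dots$ successively, for as long as one can make $A_k=B_{y_k}\setminus\bigcup_{j<k}A_j$ have mass at least $e^{-40bN}$. There are at most $e^{41bN}$ steps. Let $A_0$ be the remainder.

For $j<k$ we have $R(y_j,y_k)\le3\varepsilon$. Otherwise, Eqs. (20) and (21) with $e=y_j$ would place all of $B_{y_k}$, up to mass $\ell$, inside $B_{y_j}$.

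Apply Eq. (21) to $\sigma\in A_j$ with $e=\tau$, and to $\tau\in A_k$ with $e=y_j$, where $j,k\ge1$. All pairs in $A_j\times A_k$, up to mass $2Z\ell$, have overlap within $8\sqrt\varepsilon$ of $R(y_j,y_k)$. This overlap is above $q/2$ when $j=k$, and below $q/2$ when $j\ne k$.

Next, $w(B(\tau)\cap A_0)\le2\gamma^{-1}e^{-40bN}$ for every $\tau$. Otherwise this set would contain a narrow subset of mass at least $2e^{-40bN}$. Its center $y$ would satisfy $R(y,\tau)\ge q/2$, hence $|y|^2\ge q^2N/4$, so the subset would be a core. By Chebyshev's inequality, at least half of it would lie in $B_y$, and the selection would not have stopped.

Altogether, the symmetric difference between $\{R\ge q/2\}$ and $\bigcup_{k\ge1}A_k\times A_k$ has $w\otimes w$-mass at most
$$
2e^{82bN}Z\ell+4\gamma^{-1}Ze^{-40bN}\le e^{-30bN}.
$$
Let $\Gamma$ be the set of $\sigma$ at which the section of this symmetric difference has mass above $e^{-15bN}$. Then $w(\Gamma)\le e^{-15bN}$. The states are those sets $A_k\setminus\Gamma$, $k\ge1$, whose mass is at least $e^{-bN}$. Properties (a) and (b) follow from the definition of $\Gamma$, and (c) follows from Eq. (21). ∎

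## B Analytical properties of the potential

### B.1 Spins in a random field

For Ising spins, the exponent in Eq. (2) is $\log\mathbb E\cosh^x(\sqrt hg)-xh/2$. Its $h$-derivative is $x(x-1)Q/2$, which proves Eq. (2). The derivative $\partial_xQ$ is the covariance of $\tanh^2$ and $\log\cosh$ under the tilted law. It is positive because both increase with $|g|$. From $1-Q(1,h)=e^{-h/2}\,\mathbb E\operatorname{sech}(\sqrt hg)$ we obtain
$$
\partial_hQ(1,h)=e^{-h/2}\,\mathbb E\operatorname{sech}^3(\sqrt hg)\in(0,1].\tag{22}
$$

For the sphere, Laplace's method in $z=|\mathbf g|^2/N$ and in the cosine $r$ of the angle between $\mathbf g$ and $\sigma$ gives the exponent
$$
\max_{z>0,\ 0\le r<1}\Big[x\sqrt{hz}\,r+\frac x2\log(1-r^2)-\frac{xh}2-\frac{z-1-\log z}2\Big].
$$
The unique stationary point has $r^2=Q$ and $z=(1+(x-1)Q)/(1-Q)$. The $h$-derivative is again $x(x-1)Q/2$. Implicit differentiation gives $\partial_xQ>0$, and $Q(1,h)=h/(1+h)$.

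### B.2 Pure models satisfy Assumption (A)

We first show that $\log Q(1,h)$ is strictly concave in $\log h$. For the sphere this is immediate. For Ising spins, write $h=e^t$ and change variables to obtain
$$
\mathbb E\operatorname{sech}^3(\sqrt hg)=\sqrt{2/\pi}\;e^{-t/2}\int\operatorname{sech}^3(e^z)\,\exp\big(z-\tfrac12e^{2z-t}\big)\,dz .
$$
The integrand is jointly log-concave in $(z,t)$. By Prékopa's theorem and Eq. (22), $Q'=\partial_hQ(1,\cdot)$ is strictly log-concave in $t$. Hence $Q/(hQ')=\int_0^1Q'(hr)/Q'(h)\,dr$ is strictly increasing in $h$, which is the claim.

Now let $\xi\propto r^p$ with $p\ge3$, so that $\xi''(0)=0$. By Eq. (3) and $Q(1,h)\le h$, the function $S(1,\cdot)$ increases on $(0,1]$ for small $\beta$. It also increases near $u=0$, uniformly for bounded $\beta$. Moreover, $S(1,1)/\beta^2\to-\xi(1)/2$ as $\beta\to\infty$. Thus $0<\beta_K<\infty$, and by compactness $S(1,\cdot)$ has a zero $q>0$ at $\beta_K$. It satisfies $q<1$, because $\partial_uS(1,1)>0$.

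The positive critical points of $S(1,\cdot)$ are the zeros of $\log Q(1,\beta_K^2\xi'(u))-\log u$. This function is strictly concave in $\log u$, so it has at most two zeros. One is the maximum of $S$ between $0$ and $q$, and the other is $q$. Therefore $q$ is unique. The concave function has negative slope at its larger zero, which gives $\partial_u^2S(1,q)>0$. For Ising spins, uniqueness of $q$ was first proved in Ref. [16] by a different argument.
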